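# The wrapped Floer cohomology of a semi-toric SYZ section from zero-energy solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Groman's theorem that the wrapped Floer cohomology of a section of a tame semi-toric SYZ fibration, and the degree-zero symplectic cohomology, are the ring of functions on the Hori–Vafa mirror $xy=g(u)$. The proof includes the formula for $g$. It uses no wall-crossing, no Floer theory of the fibres and no maximum principle. Every curve that we count lies near a single regular fibre.

## 1. Introduction

Let $\mathcal L:M^{2n}\to\mathbb R^n$, $n\le 3$, be a tame semi-toric SYZ fibration with admissible section $\sigma$, in the sense of [G]. Let $G=T^{n-1}$ be the torus acting on $M$, with moment map $\mu$, and put $N=H_1(G;\mathbb Z)\subset\mathfrak g$. Let $\Lambda$ be the Novikov field over $\mathbb C$, with variable $t$. Besides the degree, the Floer groups carry a second grading, which we call the *winding* and write as a second superscript.

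The toric diagram $\Gamma=\mu(\operatorname{Crit}\mathcal L)$ is the corner locus of a function
$$\phi(p)=\max_{\alpha\in\Delta^*}\big(\langle\alpha,p\rangle-f(\alpha)\big),\qquad p\in\mathfrak g^*,$$
where $\Delta^*\subset N$ is the vertex set of the dual graph (Lemma 1). Thus $f$ records the positions of the edges of $\Gamma$. Put $\Pi=\omega(H_2(M;\mathbb Z))$. Let $\mathcal U\subset\Lambda^\times$ be the group of series $1+\sum n_\lambda t^\lambda$ with $n_\lambda\in\mathbb Z$ and $0<\lambda\in\Pi$.

**Theorem** (the main theorems of [G, §1.3]).

1. *$HW^i(\sigma,\sigma)=0$ for $i\ne0$.*
2. *The closed-open map $\mathcal{CO}:SH^0(M)\to HW^0(\sigma,\sigma)$ is an isomorphism, and $SH^{0,0}=HW^{0,0}=\Lambda[N]$ naturally.*
3. *There are $x,y$ of winding $1,-1$ with $HW^0(\sigma,\sigma)=\Lambda[N][x,y]/(xy-g)$.*
4. *$g=\sum_{\alpha\in\Delta^*}(1+c_\alpha)\,t^{f(\alpha)}u^\alpha$ with $1+c_\alpha\in\mathcal U$. That is, $c_\alpha=\sum_{\omega(A)>0}n_At^{\omega(A)}$ with $A\in H_2(M;\mathbb Z)$ and $n_A\in\mathbb Z$.*

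### Previous work

The mirror was constructed from disc counts in [CLL, AAK]. Pascaleff treated $n=2$ [P1, P2]. Abouzaid–Sylvan [AS] and Gammage [Ga] treated exact local models, including $\mathbb C^n\setminus\{z_1\cdots z_n=1\}$. Analytic versions in real dimension four are in [GV, G3]. Abouzaid–Auroux [AA] find the analogous polynomial in a fibrewise wrapped category by counting holomorphic sections.

To my knowledge, the only proof of the full theorem, including non-exact threefolds, is [G, §5]. It has four steps:

- compare each chamber with $T^*T^n$ by a maximum principle;
- kill the closed-string differential by pushing orbits to infinity;
- show that the closed-open maps to the fibres define analytic functions;
- analyse how these functions change across each wall.

### What is new

The new contribution is a proof that needs none of these steps.

The base carries two action coordinates $X,Y$ with $X+Y=\phi(\mu)$. We represent $x$ by the unique chord of winding $1$ of a Hamiltonian that touches $X$ from above at one point, and $y$ likewise. Because these Floer groups have rank one, the touching points can be moved at will. When they coincide, the leading term of $xy$ comes from one explicit solution of energy zero. This determines both the leading coefficients and the Newton polytope of $g$. A dimension count then gives the two rings at once.

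We take from [G] only the construction of the objects in the statement, recalled in §2. We use nothing from its computation, and we prove the one estimate at infinity that we need. Beyond standard Floer theory, the inputs are the monotonicity lemma, the Salamon–Zehnder index bound and the BV algebra $SH^*(T^*T^n)$.

Several ideas have precedents. The maps $S_\beta$ are Seidel's [Se]; see [R, LS] for open manifolds. Using the BV operator to produce cocycles goes back to [P2], where it is credited to Seidel. Leading terms are used to construct bases in dimension four in [G3].

## 2. The setting

### 2.1 Geometry

For $n=1$, $M=T^*S^1$ and the theorem is classical, so let $n\in\{2,3\}$. Fix a basis of $N$ and use the resulting Euclidean norms. Write $\mu_\beta=\langle\beta,\mu\rangle$.

In the coordinates of [G, §3.4], the fibration is a proper map $\mathcal L=(\mu,h):M\to B=\mathfrak g^*\times\mathbb R$ with critical values $\Delta=\Gamma\times\{0\}$. The regular fibres $L_b$ are Lagrangian tori of Maslov class zero. The section $\sigma$ misses the critical set, and $G$ acts freely off that set. The stabiliser of a critical point is either a circle with normal weights $(1,-1)$, or $G$ acting as the diagonal torus of $SU(3)$. The finitely many components of $\mathfrak g^*\setminus\Gamma$ are called *faces*.

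Tameness provides a complete metric on $M$, fixed up to uniform equivalence by three kinds of charts.

- Away from a tube around $\Delta$: action-angle coordinates with $\sigma$ as zero section. The action coordinates are bi-Lipschitz equivalent to $(\mu,h)$.
- Over the tube, away from the critical set: $(\mu,h)$ and the bounded times of their flows starting from $\sigma$.
- Near the critical set, at a definite distance from $\sigma$: normal forms, which along an unbounded edge are $D^4\times\mathbb R_+\times S^1$.

The torus $G$ acts by translations in the first two kinds and by rotations in the third. In particular $\mu$, $\sigma$ and the action are Lipschitz, and the fibres have bounded diameter.

The sets $B^\pm=B\setminus(\Gamma\times\{\pm h\le0\})$ are contractible. Choose $X$ on $B^+$, increasing in $h$, so that $(\mu,X)$ are action coordinates. Choose $Y$ on $B^-$ in the same way, decreasing in $h$. The winding is the class in $H^1(M;\mathbb Z)$ that is $0$ on $G$-orbits and $1$ on orbits of $X$.

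**Lemma 1** (cf. [AAK]). *Over the faces, $X+Y=\phi(\mu)$, where $\phi$ is a convex piecewise affine function with corner locus $\Gamma$. Its set of slopes $\Delta^*$ consists of all lattice points of $P=\operatorname{conv}\Delta^*$.*

*Proof.* Over a face, $X+Y$ is integral affine and constant on vertical lines. So it is an integral affine function $\phi$ of $\mu$.

The reduced cylinder $\{\mu=p,\ |h|\le1\}/G$ has area $X(p,1)+Y(p,-1)-\phi(p)$, and the first two terms are smooth in $p$. Transverse to an edge, the model is $\mathbb C^2$ with moment map $\nu=\pi(|z_1|^2-|z_2|^2)$. There the ball $\pi|z|^2\le R$ has reduced area $(R-|\nu|)/2$. Hence $\phi-|\nu|/2$ is smooth across the edge.

So $\phi$ is continuous and convex, and its slope jumps by the primitive generator of the stabiliser. These jumps are the monodromy vectors that define the dual graph. At a vertex any two of them generate $N$. The dual subdivision of $P$ therefore consists of unimodular simplices, whose only lattice points are their vertices. ∎

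### 2.2 Floer theory

We recall the construction in [G, §4]. Call a Hamiltonian $H$, with vector field $V_H$ and flow $\psi_H^\theta$, *admissible* if:

- $H$ is proper, bounded below and Lipschitz;
- $\psi_H^\theta$ is bi-Lipschitz, with constants at most exponential in $\theta$;
- outside a compact set, $\psi^1_H$ moves every point by a definite distance, and moves $\sigma$ a definite distance off itself.

The groups $SH$ and $HW$ are the direct limits of $HF(H)$ and $HF(\sigma;H)$, with continuation maps whenever $H'-H$ is bounded below. Almost complex structures are uniformly tame for the metric. Along the boundary they are fixed by a Landau–Ginzburg potential, which excludes disc bubbling. That potential plays no further role here.

Operations count solutions of $(du-V_{\mathfrak H})^{0,1}=0$ on a surface $\Sigma$. Here $\mathfrak H$ is a one-form with values in Lipschitz functions. It vanishes along $\partial\Sigma$, has the form $H\,d\theta$ on each end, and has $d\mathfrak H$ bounded below. Solutions are counted with signs and with weight $t^{E(u)}$, where $E$ is the topological energy. If the values of $\mathfrak H$ Poisson commute, then
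$$E(u)=E_{\rm geo}(u)+\int_\Sigma(d\mathfrak H)(u),\qquad E_{\rm geo}(u)=\tfrac12\int_\Sigma|du-V_{\mathfrak H}|^2.\tag{1}$$
In general $E_{\rm geo}\le E+\mathrm{const}$.

This makes $SH$ a BV algebra and $\mathcal{CO}$ a unital ring map. The product of classes from $HF(H_1)$ and $HF(H_2)$ comes from $HF(H_1+H_2)$ when $H_1+H_2$ is admissible. Everything splits by winding, so we need nondegeneracy only in the windings under discussion.

The next lemma follows [Si, G2].

**Lemma 2.** *Solutions with bounded $E_{\rm geo}$ stay in a compact set. This holds uniformly for data with uniform admissibility bounds.*

*Proof.* The graph of $u$ is holomorphic in $\Sigma\times M$, with boundary on $\partial\Sigma\times\sigma$. Since $V_{\mathfrak H}$ is bounded, the almost complex structure there is uniformly tamed by $\omega+A\,\mathrm{vol}_\Sigma$ for large $A$. The graph over a unit disc or half-disc has area $O(1+E_{\rm geo})$.

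By the monotonicity lemma [Si], a curve through the centre of a small $r$-ball, whose boundary in the ball lies on the Lagrangian, has area at least $\mathrm{const}\cdot r^2$ there. This needs only the isoperimetric inequality for short loops and chords, which holds in our charts. So the image of the concentric disc of radius $1/2$ has bounded diameter.

Now let $\gamma$ be a slice of $u$ on an end. The path $\psi_H^1(\psi^\theta_H)^{-1}\gamma(\theta)$ joins $\psi^1_H\gamma(0)$ to $\gamma(1)$ with speed $O(|\dot\gamma-V_H|)$. By the displacement condition, $\int|\dot\gamma-V_H|^2$ is bounded away from zero unless $\gamma(0)$ lies in a fixed compact set. So every point of $\Sigma$ is within bounded distance of a point that maps to that set. The diameter bound finishes the proof. ∎

### 2.3 Seidel maps

For $\beta\in N$, the substitution $\gamma(\theta)\mapsto\exp(\theta\beta)\gamma(\theta)$ defines an isomorphism $S_\beta$ from the open or closed Floer complex of $H$ to that of $H+\mu_\beta$, whenever both are admissible. We transport $J$ and any non-invariant perturbation along with it. Degrees are preserved, since the fibres have Maslov class zero.

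Given a surface and one of its inputs, choose $\lambda:\Sigma\to\mathbb R/\mathbb Z$ equal to $\theta$ near that input and near the output, and to $0$ on $\partial\Sigma$ and near any other input. Then $u\mapsto\exp(\lambda\beta)u$ identifies the solutions for $\mathfrak H$ and for $\mathfrak H+\mu_\beta\,d\lambda$. It preserves energies and boundary values. It also identifies the linearised operators, and so preserves signs. Hence $S_\beta$ commutes with continuation and with $\mathcal{CO}$, and
$$S_\beta S_{\beta'}=S_{\beta+\beta'},\qquad S_\beta(ab)=S_\beta(a)\,b=a\,S_\beta(b).$$
The elements $u^\beta:=S_\beta(1)$ are therefore central. They make $\mathcal{CO}$ a map of $\Lambda[N]$-algebras.

## 3. Solutions of energy zero

Let $H$ be a function on $B$, pulled back to $M$. Its flow translates each regular fibre. There is a chord of $\sigma$ over a regular value $b$ exactly when $dH(b)$ lies in the period lattice, and then $L_b$ is filled by periodic orbits. The winding is the *vertical slope* $\partial H/\partial X=-\partial H/\partial Y$. The degree of a nondegenerate chord is the index of the Hessian of $H$ in action coordinates. Call the chord *positive* if this Hessian is positive definite.

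Below, convergence of Floer data means $C^\infty_{\rm loc}$ convergence with uniform admissibility bounds and with (1) holding, for the limiting $d\mathfrak H$, up to an error tending to zero.

**Lemma 3.** *Let $\mathfrak H$ take values in functions on $B$, with $d\mathfrak H\ge0$. Suppose that at each end the chords or orbits of the given winding lie over finitely many regular values. Let $u_j$ be solutions for data converging to $(\mathfrak H,J)$, with $\limsup E(u_j)\le0$.*

*Then a subsequence converges in $C^\infty_{\rm loc}$ to a map $u$ with $du=V_{\mathfrak H}$ and $(d\mathfrak H)(u)=0$. This map lies in one fibre $L_b$, and $\mathcal L\circ u_j\to b$ uniformly.*

*Proof.* Both terms in (1) are nonnegative, so both tend to zero. By Lemma 2 the $u_j$ stay in a compact set, and there is no energy for a bubble. So $du_j-V_{\mathfrak H}\to0$ uniformly, and a subsequence converges as claimed. The limit lies in one fibre because the flows preserve the fibres.

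On an end, every slice of $u_j$ is close to a chord or orbit. These lie over finitely many points, so the slices cannot move away from $L_b$. ∎

Write $a\equiv a'$ if every exponent of $t$ in $a-a'$ is positive.

**Lemma 4** (leading terms). *Positive chords have canonical orientations, which vary continuously and are preserved by the $S_\beta$, such that the following holds.*

*Let $r\in\{0,1,2\}$. Let $H_1,\dots,H_r$ and $H=H_0+H_1+\dots+H_r$ be admissible functions on $B$, whose chords in the relevant windings are positive. Suppose $H_0\ge0$ and $H_0(b)=0$, and let $\gamma_i$ be a chord of $H_i$ over $b$ for $1\le i\le r$. If $r=0$, suppose that $b$ is the only zero of $H_0$.*

*Then the unit, continuation map or product sends $\gamma_1\otimes\dots\otimes\gamma_r$ to an element $\equiv\gamma$, where $\gamma$ is the chord of $H$ over $b$.*

*Proof.* Take $\mathfrak H=H_0\,\eta+\sum_{i\ge1} H_i\,d\lambda_i$, with $\lambda_i$ as in §2.3. Here $\eta$ is a cut-off of $d\theta$ on the output end, with $d\eta\ge0$. Thus $d\mathfrak H=H_0\,d\eta\geq0$.

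*Uniqueness.* By (1), a solution with the given inputs and $E\le0$ satisfies $du=V_{\mathfrak H}$ and lies in $L_b$. There is exactly one such map, the translate of $\sigma(b)$ by $\sum\lambda_i(z)\,dH_i(b)$. It has energy zero and output $\gamma$.

*Regularity.* In action-angle coordinates, the linearised equation is Floer's equation on $\mathbb R^n\times\mathbb R^n$ with boundary on $\mathbb R^n\times0$. Its datum $\mathfrak Q$ is obtained by replacing each $H_i$ by its quadratic part at $b$. So $\mathfrak Q$ takes values in quadratic forms on the base, is positive definite on the ends, and has $d\mathfrak Q\ge0$.

For any such $\mathfrak Q$, a decaying solution $\xi$ has $E(\xi)=0$ by Stokes' theorem. Hence $d\xi=V_{\mathfrak Q}(\xi)$ by (1). The base component of $\xi$ is then constant, hence zero, and the same follows for the fibre component. The operator has index zero, so it is invertible.

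By Lemma 3 and the implicit function theorem, a small regular perturbation of the data has exactly one solution with $E\le0$. Its energy is still zero.

*Sign.* For a fixed surface and fixed ends, the forms $\mathfrak Q$ above form a convex set. So the operators form a connected family of invertible operators. For $r=0$ they are orientation operators for the positive chord with the given Hessian. Orient every positive chord so that these operators count $+1$. This convention is continuous. It is invariant under $S_\beta$, which translates the fibres.

Gluing such operators into all the inputs gives an operator of the same kind with $r=0$. Signs multiply under gluing, so our solution counts $+1$. ∎

## 4. Hamiltonians, degrees and winding zero

Put $\rho(p)=\sqrt{1+|p|^2}$. We regard functions on $\mathfrak g^*$ as functions of $\mu$. Fix an integer $C$ with
$$|X(p,1)|,\ |Y(p,-1)|,\ |\phi(p)|\ \le\ (C-3)\rho(p).$$
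A *profile* is a smooth function $\tau\ge\phi-C\rho$ on $\mathfrak g^*$ such that $\tau-C\rho$ has compact support disjoint from $\Gamma$. Profiles form a convex set containing $C\rho$.

Fix a smooth convex function $\kappa$ with $\kappa=0$ on $(-\infty,0]$, $\kappa''>0$ on $(0,3)$, $\kappa'=\sqrt2$ on $[3,\infty)$, and $\kappa(2)=\kappa'(2)=1$. Then
$$\kappa(r)\ge r-1,\quad\text{with equality only at }r=2.\tag{2}$$

Up to small perturbations, all our Hamiltonians have the form
$$H=F+\sum_{i=1}^K\big(\kappa(X-\tau_i)+\kappa(Y-\tau_i')\big),\qquad K\ge1.\tag{3}$$
Here $\tau_i,\tau_i'$ are profiles. The function $F$ on $\mathfrak g^*$ has bounded Hessian, and $dF-c\,d\rho\to0$ at infinity for some transcendental $c>0$.

For $\mu$ near $\Gamma$ or near infinity, the $X$-terms are supported in $h>1$ and the $Y$-terms in $h<-1$. So they extend by zero to all of $B$, and $H=F$ near the singular fibres.

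**Lemma 5.** *If $\beta\in N$ and $|\beta|<c$, then $H-\mu_\beta$ is admissible.*

*Proof.* The function $F-\mu_\beta$ is proper and bounded below on $\mathfrak g^*$, and the other terms control $h$.

On $|h|\ge1$, $H$ has bounded first and second derivatives in action coordinates. On $|h|\le1$, outside a compact set, its flow is the action of $\exp(\theta\,dF)$. This gives the Lipschitz conditions.

For displacement we may take $\beta=0$, since $\mu_\beta$ does not change the time-one map. In the first two kinds of charts it suffices that $dH$ stay away from the period lattice at infinity. If $\mu$ is bounded and $|h|\to\infty$, the vertical slope is eventually $\pm K\sqrt2\notin\mathbb Z$. If $|\mu|\to\infty$ and the vertical slope tends to an integer $k$, the length of the $\mu$-component of $dH$ tends to $\big|c-|k|C\big|$. This number is transcendental, so it is not the length of a lattice vector.

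In the third kind of chart, along an edge with primitive direction $v$, the factor $S^1$ is rotated by $\langle dF,v\rangle\to c|v|\notin\mathbb Z$. ∎

Suppose $\tau_i=\tau_i'$ for all $i$. On a vertical line over a face, $H$ is then an even convex function of $X-Y$. The minimum of $H$ along vertical lines is the smooth function
$$\bar H=F+2\sum\kappa(\phi/2-\tau_i),$$
which equals $F$ near $\Gamma$ and near infinity. Call $H$ *convex* if $\tau_i=\tau_i'$ and $\bar H$ has positive definite Hessian.

For convex $H$, the chords of winding zero lie where $H=\bar H$ and $d\bar H=\beta\in N$. For each $\beta$ with $|\beta|<c$, they fill the minimum set of $H-\mu_\beta$, which is a vertical segment or a point. There are no others.

We always perturb a convex $H$ in two steps, keeping its name.

1. Change $F$ slightly on a compact set near $\Gamma$, so that none of these finitely many segments lies over $\Gamma$. Thus $dF\notin N$ on $\Gamma$.
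2. Add $\delta\chi\cdot(X-Y)^2$, where $\chi\ge0$ is a cut-off equal to $1$ near the segments and $\delta>0$ is small.

Each segment is then replaced by one positive chord $\gamma_\beta$, at the unique minimum of $H-\mu_\beta$. Put $H^*(\beta)=\max(\mu_\beta-H)$.

**Proposition 6.** *For convex $H$ and $|\beta|<c$, we have in $CF^{0,0}(\sigma;H)$*
$$e_\beta:=t^{H^*(\beta)}u^\beta\equiv\gamma_\beta.\tag{4}$$
*Moreover $HW^{0,0}=\Lambda[N]$, and $HW^i=0$ for $i\neq0$.*

*Proof.* Apply Lemma 4 with $r=0$ to $H-\mu_\beta+H^*(\beta)$. Removing the constant multiplies the unit's coefficients by $t^{-H^*(\beta)}$. Applying $S_\beta$ gives (4). Hence the $u^\beta$ with $|\beta|<c$ form a basis of $HF^{*,0}(\sigma;H)$.

Now consider the convex Hamiltonians
$$H_{c,K}=c\rho+K\kappa(X-C\rho)+K\kappa(Y-C\rho).$$
Those with $c>2KC$ are cofinal. Indeed, they dominate $K(1+|\mu|+|h|)$ up to a fixed factor, while every Lipschitz function is $O(1+|\mu|+|h|)$. Passing to the limit gives $HW^{*,0}=\Lambda[N]$.

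Let $0<k<K\sqrt2$ and $c>kC$. A chord of winding $k$ is a solution of
$$K\kappa'(X-C\rho)=k,\qquad (c-kC)\,d\rho\in N.$$
The Hessian there is $(c-kC)\operatorname{Hess}\rho+K\kappa''\cdot(dX-C\,d\rho)^2$, which is positive definite. Negative windings are symmetric. So for $|k|<K\sqrt2$ and $c>|k|C$,
$$H_{c,K}\text{ has exactly }\#\{\beta\in N:|\beta|<c-|k|C\}\text{ chords of winding }k,\text{ all positive.}\tag{5}$$
There are no chords with $|k|>K\sqrt2$, and the small perturbations do not affect (5). Thus the cofinal family has chords in degree zero only. ∎

## 5. The relation $xy=g$

Fix a transcendental $\epsilon\in(0,1)$. For $p\in\mathfrak g^*$ put $\rho_p=\rho(\,\cdot-p)-1$. For a profile $\tau$ define
$$H^+_{p,\tau}=1+\tau+\epsilon\rho_p+\kappa(X-\tau)+\kappa(Y-C\rho).$$
Define $H^-_{p,\tau}$ by exchanging $X$ and $Y$. Both have the form (3), with $c=C+\epsilon$.

Since $\tau\ge\phi-C\rho$, the last term of $H^+_{p,\tau}$ vanishes where $X>\tau$. So the vertical slope is $1$ exactly on $X=\tau+2$. On that hypersurface $dH^+_{p,\tau}=dX+\epsilon\,d\rho_p$, which is a period only at $\mu=p$.

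Hence $H^+_{p,\tau}$ has exactly one chord of winding $1$. By (2), it lies at a nondegenerate minimum of $H^+_{p,\tau}-X$, with value $0$. Let $x_{p,\tau}\in HW^{0,1}$ be its class, and define $y_{p,\tau}\in HW^{0,-1}$ likewise. Set
$$x=x_{0,C\rho},\qquad y=y_{0,C\rho}.$$
Up to a constant, the Hamiltonian defining both $x$ and $y$ is $H_{C+\epsilon,1}$.

**Lemma 7.** *For all $(p,\tau)$, we have $x_{p,\tau}\in\mathcal U\,x$ and $y_{p,\tau}\in\mathcal U\,y$.*

*Proof.* Join $(0,C\rho)$ to $(p,\tau)$ by a segment, and let $H_s$ be the resulting family of Hamiltonians. They are uniformly admissible, and $\sup|H_s-H_{s'}|=O(|s-s'|)$. Their complexes in winding $1$ have rank one, so each continuation map is a scalar.

As $s'\to s$, the continuation datum converges to the constant one. By Lemmas 3 and 4, for $s'$ near $s$ there is exactly one solution of small or negative energy. It is close to the stationary strip and counts $+1$. By Stokes' theorem in action-angle coordinates, its energy is the difference of the critical values of $H_{s'}-X$ and $H_s-X$. Both values are zero.

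Since $\sigma$ is contractible, any other solution differs from it by a class in $H_2(M;\mathbb Z)$. So the scalar lies in $\mathcal U$. By Lemma 4 the same holds for a change of $J$. Thus the $\mathcal U$-orbit of the class is locally constant in $s$, hence constant. ∎

**Proposition 8.** *The element $g:=xy\in\Lambda[N]$ has the form stated in part 4 of the Theorem.*

*Proof.* Write $g=\sum g_\beta u^\beta$. Let $p$ be any point of the face on which $\phi$ has slope $\alpha$. Choose a profile with $\tau(p)=\phi(p)/2-2$, by interpolating between $C\rho$ and $\phi/2-2$ near $p$. Then the chords defining $x_{p,\tau}$ and $y_{p,\tau}$ lie over the same point
$$b=\{\mu=p,\ X=Y=\phi(p)/2\}.$$

Put $H=H^+_{p,\tau}+H^-_{p,\tau}+m\rho_p$. The Hessian of $\bar H$ is positive definite outside a compact set that does not depend on $m\geq0$. So $H$ is convex for a large integer $m$.

After the perturbation of §4, the function $H_0=H-H^+_{p,\tau}-H^-_{p,\tau}$ is still nonnegative and vanishes at $b$. At $b$ we have $H=X+Y=\phi(p)$ and $dH=d\mu_\alpha$. So the chord over $b$ is $\gamma_\alpha$, and
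$$H^*(\alpha)=f(\alpha),\qquad H^*(\beta)\ge\langle\beta,p\rangle-\phi(p).\tag{6}$$

Lemma 4 gives $x_{p,\tau}\,y_{p,\tau}\equiv\gamma_\alpha$. By (4), the matrix expressing the $e_\beta$ in the $\gamma_\beta$ can be inverted by a geometric series. Hence
$$x_{p,\tau}\,y_{p,\tau}=\sum a_\beta e_\beta,\qquad a_\beta\equiv\delta_{\alpha\beta},$$
where the series $a_\beta$ have integer coefficients.

We claim that $a_\alpha\in\mathcal U$. Since $\sigma$ is contractible, there are numbers $w(\beta)\in\mathbb R/\Pi$ such that every smooth strip from $\gamma_\beta$ to $\gamma_{\beta'}$ has energy $w(\beta')-w(\beta)$ modulo $\Pi$. Two solutions with the same inputs differ homologically by such a strip. Compare each solution with the one of energy zero. The exponents in the coefficient of $\gamma_{\beta'}$ then lie in the coset $w(\beta')-w(\beta)$ for $e_\beta$, and in $w(\beta')-w(\alpha)$ for the product. These differences telescope in the geometric series, so the exponents of $a_\alpha$ lie in $\Pi$.

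Lemma 7 and (6) now give
$$g_\alpha\in t^{f(\alpha)}\,\mathcal U,\qquad \operatorname{val}g_\beta\ge\langle\beta,p\rangle-\phi(p)\quad\text{for all }\beta\in N.$$
This holds for every $p\notin\Gamma$. If $\beta\notin P$, the right side of the inequality is unbounded above in $p$, so $g_\beta=0$. By Lemma 1, the remaining $\beta$ are exactly the elements of $\Delta^*$. ∎

**Corollary 9.** *The monomials $u^\beta x^k$ $(k\ge0)$ and $u^\beta y^k$ $(k>0)$ are linearly independent in $HW^0$.*

*Proof.* We may fix the winding. Let $a\in\Lambda[N]$, and suppose $ax^k=0$ or $ay^k=0$. Since $\Lambda[N]$ is central, $ag^k=ax^ky^k=0$. But $\Lambda[N]$ is a domain and $g\ne0$, so $a=0$. ∎

## 6. Closed strings

The fibre through a positive chord is a Morse–Bott torus of periodic orbits. Perturb it using a perfect Morse function. As for a convex Hamiltonian on $T^*T^n$, it then gives $\binom nj$ generators in each degree $j$.

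**Lemma 10.** *In the situation of (5), $\dim HF^{0,k}(H_{c,K})$ is at most the number of chords of winding $k$.*

*Proof.* Each torus gives one generator of degree zero. It remains to show that the singular fibres give none.

Let $q$ be a periodic point in a singular fibre. Near $q$ the Hamiltonian is $F(\mu)$, and $\xi=dF(\mu(q))$ is not in $N$. So $\exp\xi$ is a nontrivial element of the stabiliser $G_q$. This group is connected, so after a Seidel map we may assume $\xi\in\operatorname{Lie}G_q$.

The orbit is now constant. Its linearised flow is a direct sum of planar rotations and, on an edge, one planar shear. The rotation speeds sum to zero and are not all integers. So the path has mean index zero, and its endpoint has an eigenvalue different from $1$.

The Salamon–Zehnder bound [SZ; see also GG] says that, for a path whose endpoint has an eigenvalue different from $1$, the Conley–Zehnder index of every nearby nondegenerate path differs from the mean index by strictly less than $n$. Degree zero corresponds to an index of absolute value $n$. The set of these orbits is compact, so a small perturbation produces no generator of degree zero. ∎

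**Lemma 11.** *For $H=H_{C+\epsilon,1}$, the maps $\mathcal{CO}:HF^{0,\pm1}(H)\to HF^{0,\pm1}(\sigma;H)\cong\Lambda$ are onto.*

*Proof.* We treat winding $1$. Its orbits fill a single torus $L_b$ and have some class $\gamma\in H_1(L_b)$. After a perturbation of size $\delta$, let $\zeta$ be the generator of degree $n$. It is a cocycle, since there is no generator of degree $n+1$ in this winding.

Let $\beta_1,\dots,\beta_{n-1}$ be our basis of $N$, and let $\beta_n=0$. Put $D_i=S_{\beta_i}^{-1}\circ\mathrm{BV}\circ S_{\beta_i}$, which is defined by Lemma 5. Then $D_1\cdots D_n\zeta$ is a cocycle of degree zero. We show that its image under $\mathcal{CO}$ is nonzero.

The data for these $n+1$ maps can be taken to be small perturbations of data with $d\mathfrak H=0$. Let $U$ be the preimage of a small ball around $b$. By Lemma 3 there is $\hbar>0$ such that, for small perturbations, every solution either has energy at least $\hbar$ or lies in $U$. Since $U$ is exact, a solution in $U$ has energy $O(\delta)$, determined by its ends.

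The coefficient of $\mathcal{CO}(D_1\cdots D_n\zeta)$ is therefore $\ell\,t^{O(\delta)}$ plus terms of valuation at least $\hbar/2$. Here the integer $\ell$ counts configurations inside $U$.

To find $\ell$, embed $U$ in $T^*T^n$ and extend $H$ to a steep convex function on the base. The only orbits of class $\gamma$ lie in $U$. By exactness and Lemma 3, so do all solutions in that class, including continuation solutions to steeper extensions. Thus $\ell$ is computed by the same operations in $SH^*(T^*T^n;\mathbb Z)$.

By Viterbo's theorem [A; P2, §2.4], this ring is $\mathbb Z[H_1(T^n)]\otimes H^*(T^n)$, and
$$\mathrm{BV}(z^\gamma\xi)=\pm z^\gamma\,\iota_\gamma\xi .$$
The element $S_\beta(1)$ is invertible, of degree zero and class $\beta$, so it equals $\pm z^\beta$. Hence $D_i$ acts on the summand of class $\gamma$ as $\pm\iota_{\gamma+\beta_i}$. The classes $\gamma+\beta_i$ form a basis of $H_1(T^n)$, so $D_1\cdots D_n\zeta=\pm z^\gamma$.

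This element is invertible, and $\mathcal{CO}$ is a unital map to the nonzero wrapped Floer ring of a cotangent fibre. So $\ell\neq0$. ∎

## 7. Proof of the Theorem

Proposition 6 gives part 1, and Proposition 8 gives part 4.

By Lemma 11, $x$ and $y$ lift to classes $\tilde x,\tilde y\in SH^0$ that come from $HF(H_{C+\epsilon,1})$. For every transcendental $\epsilon'\in(0,1)$, the image of $HF^{0,1}(H_{C+\epsilon',1})$ in $SH$ has dimension at most one, by Lemma 10. It is nonzero by Lemma 11 and Corollary 9, applied with $\epsilon'$. These lines are nested, so they coincide. Thus $\tilde x$ comes from $H_{C+\epsilon',1}$ for arbitrarily small $\epsilon'$, and the same holds for $\tilde y$.

Fix $k\ge0$, and take $K>k$ and $c>2KC$. Let $Z=\{\beta\in N:|\beta|<c-kC\}$. For $\beta\in Z$ and small $\epsilon'$,
$$kH_{C+\epsilon',1}\le H_{c,K}-\mu_\beta+\mathrm{const}.$$
So $\tilde x^k$ comes from $HF(H_{c,K}-\mu_\beta)$. Hence $u^\beta\tilde x^k=S_\beta(\tilde x^k)$ comes from $HF^{0,k}(H_{c,K})$, and its image $u^\beta x^k$ comes from $HF^{0,k}(\sigma;H_{c,K})$.

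Both families, indexed by $Z$, are linearly independent by Corollary 9. Both Floer groups have dimension at most $\#Z$, by (5) and Lemma 10. So each family spans the image of its Floer group in the direct limit. The same argument applies to $y$.

By cofinality, the monomials $u^\beta\tilde x^k$ $(k\geq0)$ and $u^\beta\tilde y^k$ $(k>0)$ form a basis of $SH^0$, and their images form a basis of $HW^0$. This proves part 2.

In particular $HW^0$ is commutative, so there is a ring map $\Lambda[N][x,y]/(xy-g)\to HW^0$. It sends the monomial basis to a basis. This proves part 3. ∎

## References

- [A] M. Abouzaid, *Symplectic cohomology and Viterbo's theorem*, in Free Loop Spaces in Geometry and Topology, EMS, 2015.
- [AA] M. Abouzaid, D. Auroux, *Homological mirror symmetry for hypersurfaces in $(\mathbb C^*)^n$*, arXiv:2111.06543.
- [AAK] M. Abouzaid, D. Auroux, L. Katzarkov, *Lagrangian fibrations on blowups of toric varieties and mirror symmetry for hypersurfaces*, Publ. Math. IHÉS 123 (2016).
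- [AS] M. Abouzaid, Z. Sylvan, *Homological mirror symmetry for local SYZ singularities*, arXiv:2107.05068.
- [CLL] K. Chan, S.-C. Lau, N. C. Leung, *SYZ mirror symmetry for toric Calabi–Yau manifolds*, J. Differential Geom. 90 (2012).
- [Ga] B. Gammage, *Local mirror symmetry via SYZ*, 2021.
- [GG] V. Ginzburg, B. Gürel, *Local Floer homology and the action gap*, J. Symplectic Geom. 8 (2010).
- [G] Y. Groman, *The wrapped Fukaya category for semi-toric Calabi–Yau*, J. Eur. Math. Soc. 26 (2024), 2373–2439. Section numbers refer to arXiv:1805.03635.
- [G2] Y. Groman, *Floer theory and reduced cohomology on open manifolds*, Geom. Topol. 27 (2023).
- [G3] Y. Groman, *Closed-string mirror reconstruction in dimension four*, arXiv:2611.41801.
- [GV] Y. Groman, U. Varolgunes, *Closed string mirrors of symplectic cluster manifolds*, arXiv:2211.07523.
- [LS] Y. Lekili, E. Segal, *Equivariant Fukaya categories at singular values*, 2023.
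- [P1] J. Pascaleff, *Floer cohomology in the mirror of the projective plane and a binodal cubic curve*, arXiv:1109.3255.
- [P2] J. Pascaleff, *On the symplectic cohomology of log Calabi–Yau surfaces*, arXiv:1304.5298.
- [R] A. Ritter, *Circle-actions, quantum cohomology, and the Fukaya category of Fano toric varieties*, arXiv:1406.7174.
- [SZ] D. Salamon, E. Zehnder, *Morse theory for periodic solutions of Hamiltonian systems and the Maslov index*, Comm. Pure Appl. Math. 45 (1992).
- [Se] P. Seidel, *$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings*, Geom. Funct. Anal. 7 (1997).
- [Si] J.-C. Sikorav, *Some properties of holomorphic curves in almost complex manifolds*, in Holomorphic Curves in Symplectic Geometry, Birkhäuser, 1994.
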